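\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}

\newcommand{\brs}[1]{\left| #1 \right|}
\newcommand{\nm}[2]{\| #1 \|_{#2}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\N}{\nabla}
\newcommand{\FF}{\mathcal F}
\newcommand{\ddt}{\frac{d}{dt}}
\newcommand{\sbar}{\bar{s}}
\newcommand{\ohat}[1]{\overset{\circ}{#1}}

\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\grad}{grad}

\begin{document}

\title[Convergence of the $L^2$ curvature flow]{A direct proof of convergence for the $L^2$ curvature flow near the round sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Streets proved that on a four-manifold the gradient flow of the $L^2$ curvature energy converges exponentially to a round metric if the initial metric has positive Yamabe constant and small concircular curvature in $L^2$. We derive this theorem from one coercive estimate and Gronwall's inequality. The proof needs no blowup or compactness argument, and it gives an explicit pinching constant.
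\end{abstract}


\maketitle

\section{Introduction}

In this paper we give a short proof of the convergence theorem of Streets \cite{Streets10} for the $L^2$ curvature flow in dimension four. Throughout, $M$ is a closed connected four-manifold, not necessarily orientable. The Riemann, Weyl, Ricci, traceless Ricci and scalar curvatures of a metric $g$ are written $\Rm$, $W$, $r$, $z$ and $s$. We use full tensor norms, so that $\brs{\Rm}^2 = R_{ijkl} R^{ijkl}$, and we set
\begin{align*}
\FF(g) := \int_M \brs{\Rm}^2 dV, \qquad E := \tfrac{1}{2} \grad \FF.
\end{align*}
The \emph{$L^2$ curvature flow} is the equation
\begin{align} \label{flow}
\frac{\partial}{\partial t} g = - E, \qquad g(0) = g_0.
\end{align}
The factor $\frac{1}{2}$ only rescales time, and with it (\ref{flow}) is the equation treated in \cite{Streets10}. Each smooth $g_0$ determines a unique smooth solution on a maximal interval $[0,T)$, $T > 0$ (\cite{Streets08}, see also \cite{Bour}). This is the only result about the flow that we will quote.

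To state the theorem, let $\ohat{\Rm} := \Rm - \frac{1}{24} s\, g \odot g$, where $\odot$ denotes the Kulkarni--Nomizu product. Let $\chi(M)$ be the Euler characteristic and $Y = Y_{[g]}$ the Yamabe constant. We write $\nm{\cdot}{p}$ for the $L^p$ norm and $\nm{\Phi}{H_k}^2 := \sum_{j \leq k} \nm{\N^j \Phi}{2}^2$.

\begin{thm} \label{mainthm}
Suppose that $(M^4, g_0)$ satisfies
\begin{align} \label{hyp}
Y_{[g_0]} > 0, \qquad \nm{\ohat{\Rm}}{2}^2 \leq \tfrac{1}{25} \chi(M).
\end{align}
Then the solution of (\ref{flow}) is defined on $[0,\infty)$ and converges exponentially, in every $C^k$ norm, to a metric $g_\infty$ of constant positive sectional curvature. Up to scale, $(M, g_\infty)$ is isometric to the round $S^4$ or $\mathbb{RP}^4$.
\end{thm}

This is Theorem 1 of \cite{Streets10}, with $\frac{1}{25}$ in place of a constant which is ineffective there. The flow preserves volume, so the scale of the limit is fixed by $g_0$.

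The proof in \cite{Streets10} rests on a coercive estimate for $E$ which requires pointwise bounds $0 < \mu_1 \leq s \leq \mu_2$. To reach a time at which these hold, Streets argues by contradiction, using a blowup analysis, a compactness theorem for solutions and a gap theorem for noncompact critical metrics. A growth estimate for $\nm{E}{2}$ is then needed to maintain them. Bour \cite{Bour} obtained explicit constants and subsequential convergence for a family of flows having (\ref{flow}) as an endpoint, but his pinching condition degenerates at that endpoint. His argument also goes through blowup, as does Lai's recent study \cite{Lai} of (\ref{flow}) on a unit time interval.

We show that the pointwise bounds are unnecessary. Let $\sbar$ be the average of $s$, and put
\begin{align*}
U := \Rm - \tfrac{1}{24} \sbar\, g \odot g.
\end{align*}
When $E$ is paired with $r - \frac{1}{4} \sbar g$, the terms in $\N s$ cancel and the Yamabe quadratic form of $z$ appears. For unit volume metrics with $\chi(M) > 0$, $Y > 0$ and $\nm{U}{2} \leq 1$, this leads to
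\begin{align} \label{key}
\nm{z}{2} \leq \tfrac{1}{4} \nm{E}{2}, \qquad \nm{U}{H_1}^2 \leq C \nm{E}{2} \nm{z}{2}.
\end{align}
These estimates are available from time zero. The first is a {\L}ojasiewicz inequality (compare \cite{Simon}). It makes the energy decay and keeps $\nm{U}{2}$ small. The second makes $\nm{U}{H_1}^4$ integrable in time, which is just what Gronwall's inequality needs to bound every derivative of curvature. Unlike \cite{Streets10}, we also have no need for the sphere theorem of \cite{CGY} or the solution of the Yamabe problem.

The ingredients have precedents. The Yamabe bound of section 2 is due to Gursky \cite{Gursky}, and the resulting control of $s - \sbar$ to Ge and Wang \cite{GeWang}. The Sobolev estimate, and the idea of following $\int s\, dV$ along the flow, are in \cite{Streets10}. Integral identities for $z$ and $W$ like those of section 3 are used to prove rigidity of critical metrics in \cite{CGY} and \cite{Bour}. Our pairing is, up to sign, the derivative of $\nm{z}{2}^2$ along the Ricci flow, which is estimated by the Yamabe inequality in \cite{CGZ} and by Chang and Chen \cite{ChangChen}, who also work with $U$. The differentiation of $\nm{\N^k \Rm}{2}^2$ follows \cite{Hamilton}, \cite{KS} and \cite{Streets08}. Our contribution is to extract (\ref{key}) from these computations and to show that it controls (\ref{flow}) completely.

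The paper is arranged as follows. Section 2 gives the Sobolev inequality and section 3 proves (\ref{key}). In section 4 we obtain uniform bounds along the flow, and in section 5 we deduce Theorem \ref{mainthm}. Section 6 is an appendix with proofs of two standard inequalities.

\section{Sobolev Constant of Pinched Metrics}

In this section we turn integral pinching into a Sobolev inequality. The hypotheses (\ref{hyp}) are scale invariant, and if $g(t)$ solves (\ref{flow}) then so does $\lambda g(t/\lambda^2)$. We therefore assume from now on that $g_0$, and every metric in sections 2 and 3, has \emph{unit volume}. Integrals are over $M$ with respect to $dV$. The letter $C$ denotes universal constants, and $C_k$ may also depend on $k$.

The decomposition $\Rm = W + \frac{1}{2} z \odot g + \frac{1}{24} s\, g \odot g$ is orthogonal, and gives
\begin{align} \label{norms}
|\ohat{\Rm}|^2 = \brs{W}^2 + 2 \brs{z}^2, \qquad \brs{U}^2 = \brs{W}^2 + 2 \brs{z}^2 + \tfrac{1}{6} (s - \sbar)^2.
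\end{align}
The Gauss--Bonnet formula reads
\begin{align} \label{GB}
\sigma := \int \left( s^2 - 12 \brs{z}^2 \right) = 192 \pi^2 \chi(M) - 6 \nm{W}{2}^2.
\end{align}
In particular $\sigma$ is conformally invariant, and
\begin{align} \label{energy}
\nm{U}{2}^2 + \tfrac{1}{6} \sbar^2 = \FF = 32 \pi^2 \chi(M) + 4 \nm{z}{2}^2.
\end{align}
The Yamabe constant is the largest $Y$ such that
\begin{align} \label{yamabe}
Y \nm{f}{4}^2 \leq \int \left( 6 \brs{\N f}^2 + s f^2 \right) \qquad \text{for all } f \in H_1.
\end{align}
Taking $f = 1$ shows that $Y \leq \sbar$. We also have Aubin's bound $Y \leq Y_{[g_{S^4}]} = \sqrt{384}\, \pi$ (\cite{LeeParker} \S 3).

\begin{lemma} \label{gursky}
If $Y > 0$, then $\sigma \leq Y^2$ and $\nm{s - \sbar}{2}^2 \leq 12 \nm{z}{2}^2$. Consequently the tensors $h_\pm := z \pm \frac{1}{4} (s - \sbar) g$ satisfy $\nm{h_\pm}{2} \leq 2 \nm{z}{2}$.
\end{lemma}

\begin{proof}
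For $2 < p < 4$, let $Y_p$ be the infimum of the right side of (\ref{yamabe}) subject to $\nm{f}{p} = 1$. H\"older's inequality gives $Y_p \geq Y$, and fixed test functions then show that $Y_p \to Y$ as $p \to 4$. This subcritical infimum is attained by a smooth $f > 0$ with $-6 \Delta f + s f = Y_p f^{p-1}$ (\cite{LeeParker} \S 4). The metric $f^2 g$ has scalar curvature $Y_p f^{p-4}$ and volume element $f^4 dV$. Computing $\sigma$ in this metric and using $0 < 2p - 4 < p$, we get
\begin{align*}
\sigma \leq Y_p^2 \int f^{2p-4} \leq Y_p^2.
\end{align*}
Hence $\sigma \leq Y^2 \leq \sbar^2$, and so
$\nm{s - \sbar}{2}^2 = \sigma + 12 \nm{z}{2}^2 - \sbar^2 \leq 12 \nm{z}{2}^2$.
Finally, $\brs{h_\pm}^2 = \brs{z}^2 + \frac{1}{4} (s - \sbar)^2$.
\end{proof}

Call a unit volume metric \emph{pinched} if
\begin{align*}
\chi(M) \geq 1, \qquad Y > 0, \qquad \nm{U}{2} \leq 1.
\end{align*}

\begin{prop} \label{sobprop}
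A pinched metric satisfies $43 \leq Y \leq \sbar \leq 62$, and for every tensor $\Phi$,
\begin{align} \label{sob}
40 \nm{\Phi}{4}^2 \leq Q(\Phi) := 6 \nm{\N \Phi}{2}^2 + \sbar \nm{\Phi}{2}^2.
\end{align}
In particular $\nm{\Phi}{4} \leq 2 \nm{\Phi}{H_1}$.
\end{prop}

\begin{proof}
By Lemma \ref{gursky}, (\ref{norms}) and (\ref{GB}),
\begin{align*}
Y^2 \geq 192 \pi^2 - 6 > 43^2, \qquad \sbar^2 \leq \sigma + 12 \nm{z}{2}^2 \leq 384 \pi^2 + 6 < 62^2.
\end{align*}
Apply (\ref{yamabe}) to $f = \brs{\Phi}$. Kato's inequality $\brs{\N f} \leq \brs{\N \Phi}$ gives
$43 \nm{\Phi}{4}^2 \leq Q(\Phi) + \nm{s - \sbar}{2} \nm{\Phi}{4}^2$, and $\nm{s - \sbar}{2} \leq \sqrt{6} < 3$.
\end{proof}

\begin{lemma} \label{initial}
A unit volume metric satisfying (\ref{hyp}) is pinched, and has $\nm{U}{2}^2 + 18 \nm{z}{2}^2 \leq \frac{22}{25}$.
\end{lemma}

\begin{proof}
Clearly $\chi(M) \geq 0$. If $\chi(M) = 0$, then $W$ and $z$ vanish, so $s \equiv 0$ by (\ref{GB}), contradicting $Y > 0$. Also
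\begin{align*}
\left( 192 \pi^2 - \tfrac{6}{25} \right) \chi(M) \leq \sigma \leq Y^2 \leq 384 \pi^2,
\end{align*}
so $\chi(M) \in \{1, 2\}$. By Lemma \ref{gursky},
\begin{equation*}
\nm{U}{2}^2 + 18 \nm{z}{2}^2 \leq \nm{W}{2}^2 + 22 \nm{z}{2}^2 \leq 11 \nm{\ohat{\Rm}}{2}^2 \leq \tfrac{22}{25}. \qedhere
\end{equation*}
\end{proof}

\section{The Coercive Estimate}

In this section we prove (\ref{key}), starting from a formula for $E$. Our signs are such that $\Delta = \N^i \N_i$ and $\Rm \circ g = r$, where $(\Rm \circ v)_{ij} := R_{ikjl} v^{kl}$. We define $W \circ v$ in the same way and put $(z^2)_{ij} := z_{ik} z^k_j$. The first variation formulas (\cite{Besse} Proposition 4.66) are
\begin{align*}
\grad \int \brs{r}^2 &= - \Delta r + \N^2 s - \tfrac{1}{2} (\Delta s) g - 2 \Rm \circ r + \tfrac{1}{2} \brs{r}^2 g,\\
\grad \int s^2 &= 2 \N^2 s - 2 (\Delta s) g - 2 s z.
\end{align*}
By (\ref{energy}), $E = 2 \grad \int ( \brs{r}^2 - \frac{1}{4} s^2 )$. The curvature decomposition gives
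$\Rm \circ r = W \circ z - z^2 + \frac{1}{2} \brs{z}^2 g + \frac{1}{6} s z + \frac{1}{16} s^2 g$, and therefore, as in \cite{Streets10},
\begin{align} \label{gradient}
E = - 2 \Delta r + \N^2 s + \tfrac{1}{3} s z + 4 z^2 - \brs{z}^2 g - 4 W \circ z, \qquad \tr E = - \Delta s.
\end{align}

We will also use the classical Weitzenb\"ock formula for the Weyl tensor (see \cite{CGY} \S 3 or \cite{CM} \S 4). On any closed Riemannian four-manifold,
\begin{align} \label{weitz}
\int \left( \brs{\N W}^2 + \tfrac{1}{2} s \brs{W}^2 \right) = \int \left( 4 \brs{\divg W}^2 + 3 W_{ij}{}^{kl} W_{kl}{}^{pq} W_{pq}{}^{ij} \right).
\end{align}
The Bianchi identities give $\N s = 4 \divg z$ and express $\divg W$ linearly in $\N r$. Thus
\begin{align} \label{bianchi}
\brs{\N s} + \brs{\divg W} \leq C \brs{\N z}.
\end{align}

\begin{prop} \label{coercive}
Every pinched metric satisfies
\begin{align*}
\nm{z}{2} \leq \tfrac{1}{4} \nm{E}{2}, \qquad \nm{U}{H_1}^2 \leq C \nm{E}{2} \nm{z}{2}.
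\end{align*}
\end{prop}

\begin{proof}
We pair (\ref{gradient}) with $h_+ = r - \frac{1}{4} \sbar g$. The two terms
\begin{align*}
\int \ip{\N^2 s}{z} = - \tfrac{1}{4} \nm{\N s}{2}^2, \qquad \tfrac{1}{4} \int (s - \sbar) \tr E = \tfrac{1}{4} \nm{\N s}{2}^2
\end{align*}
cancel, leaving
\begin{align*}
\int \ip{E}{h_+} &= \int \left( 2 \brs{\N z}^2 + \tfrac{1}{3} s \brs{z}^2 + 4 \ip{z^2}{z} - 4 \ip{W \circ z}{z} \right)\\
&\geq \tfrac{1}{3} Q(z) - \int \left( \tfrac{1}{3} \brs{s - \sbar} + 4 \brs{z} + 4 \brs{W} \right) \brs{z}^2.
\end{align*}
By (\ref{norms}) and Cauchy--Schwarz, the last bracket is at most $(\frac{2}{3} + 8 + 16)^{1/2} \brs{U} \leq 5 \brs{U}$. By (\ref{sob}), the last integral is then at most $5 \nm{U}{2} \nm{z}{4}^2 \leq \frac{1}{8} Q(z)$. Since $\frac{1}{3} - \frac{1}{8} > \frac{1}{5}$ and $\nm{h_+}{2} \leq 2 \nm{z}{2}$, we obtain
\begin{align} \label{Qz}
40 \nm{z}{2}^2 \leq Q(z) \leq 5 \int \ip{E}{h_+} \leq 10 \nm{E}{2} \nm{z}{2}.
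\end{align}
This proves the first inequality.

We treat (\ref{weitz}) in the same way. Its cubic term is at most $3 \brs{W}^3$, and $\frac{1}{2} \brs{s - \sbar} + 3 \brs{W} \leq 4 \brs{U}$. So by (\ref{bianchi}) and (\ref{sob}),
\begin{align*}
\tfrac{1}{6} Q(W) \leq \nm{\N W}{2}^2 + \tfrac{1}{2} \sbar \nm{W}{2}^2 \leq C \nm{\N z}{2}^2 + 4 \nm{U}{2} \nm{W}{4}^2 \leq C Q(z) + \tfrac{1}{10} Q(W).
\end{align*}
Hence $Q(W) \leq C Q(z)$. Lemma \ref{gursky} and (\ref{bianchi}) give $Q(s - \sbar) \leq C Q(z)$ as well. Therefore $\nm{U}{H_1}^2 \leq C Q(z)$, and the second inequality follows from (\ref{Qz}).
\end{proof}

\section{A-priori Estimates along the Flow}

In this section $g(t)$, $0 \leq t < T$, is the maximal solution of (\ref{flow}) starting from a unit volume metric which satisfies (\ref{hyp}). Since $\int \tr E = 0$, the volume remains equal to $1$. By (\ref{energy}),
\begin{align} \label{dissipation}
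\ddt \FF = - 2 \nm{E}{2}^2, \qquad \ddt \nm{z}{2}^2 = - \tfrac{1}{2} \nm{E}{2}^2.
\end{align}
With Lemma \ref{initial} this gives
\begin{align} \label{total}
\int_0^T \nm{E}{2}^2\, dt \leq 2 \nm{z}{2}^2(0) \leq 1.
\end{align}

\begin{prop} \label{preserved}
For all $t < T$ the metric $g(t)$ is pinched, and $\nm{z}{2} \leq e^{-4t}$.
\end{prop}

\begin{proof}
The first variation of total scalar curvature and the identity $\int \tr E = 0$ give
\begin{align*}
\ddt \sbar = \int \ip{E}{r - \tfrac{1}{2} s g} = \int \ip{E}{h_-}.
\end{align*}
At any time when $g(t)$ is pinched, Lemma \ref{gursky} and Proposition \ref{coercive} therefore give $\brs{\ddt \sbar} \leq 2 \nm{E}{2} \nm{z}{2} \leq \frac{1}{2} \nm{E}{2}^2$. Using (\ref{energy}), (\ref{dissipation}) and $\sbar \leq 62$, we find
\begin{align*}
\ddt \left( \nm{U}{2}^2 + 18 \nm{z}{2}^2 \right) = - 11 \nm{E}{2}^2 - \tfrac{1}{3} \sbar \ddt \sbar \leq \left( - 11 + \tfrac{62}{6} \right) \nm{E}{2}^2 \leq 0.
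\end{align*}

Let $I$ be the set of $\tau \in [0,T)$ such that $g(t)$ is pinched for all $t \leq \tau$. By Lemma \ref{initial} we have $0 \in I$, and on $I$,
\begin{align*}
\nm{U}{2}^2 \leq \tfrac{22}{25}, \qquad Y \geq 43.
\end{align*}
Both inequalities pass to limits in $t$, the second by fixing $f$ in (\ref{yamabe}). So $I$ is closed in $[0,T)$. It is also open, because $\nm{U}{2} < 1$ and $Y > 0$ are open conditions; the latter says that some conformal metric has positive scalar curvature. Thus $I = [0,T)$. Now (\ref{dissipation}) and Proposition \ref{coercive} give $\ddt \nm{z}{2}^2 \leq - 8 \nm{z}{2}^2$, and the decay follows.
\end{proof}

We turn to the derivatives of curvature. Write $P_m^j$ for any universal linear combination of contractions of products $\N^{j_1} \Rm \otimes \dots \otimes \N^{j_m} \Rm$ with $j_1 + \dots + j_m = j$, factors of $g$ being allowed.

\begin{lemma} \label{evolution}
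For each $j \geq 0$,
\begin{align*}
\ddt \nm{\N^j \Rm}{2}^2 + 2 \nm{\N^{j+2} \Rm}{2}^2 = \int \ip{\N^j \Rm}{P_2^{j+2} + P_3^j}.
\end{align*}
\end{lemma}

\begin{proof}
The variation of $\Rm$ in a direction $v$ has the form $L(\N^2 v) + \Rm * v$. Here $*$ denotes a universal bilinear contraction, and $L$ is a universal linear map which annihilates totally symmetric tensors. The Bianchi identity gives $L(-2 \N^2 r) = \Delta \Rm + P_2^0$ (\cite{Hamilton} \S 7). We take $v = -E = 2 \Delta r - \N^2 s + P_2^0$. Modulo $P_2^2$, the tensor $\N^4 s$ is totally symmetric and $\N^2 \Delta r = \Delta \N^2 r$. Hence
\begin{align*}
\partial_t \Rm = - \Delta^2 \Rm + P_2^2 + P_3^0.
\end{align*}
The variation of the connection is linear in $\N E = P_1^3 + P_2^1$. Differentiating $j$ times and commuting derivatives therefore gives
\begin{align*}
\partial_t \N^j \Rm = - \N^a \N^b \N_b \N_a \N^j \Rm + P_2^{j+2} + P_3^j.
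\end{align*}
Pair this with $2 \N^j \Rm$ and integrate the leading term by parts twice. The variations of the norm and of $dV$ contribute $\int \ip{\N^j \Rm}{E * \N^j \Rm}$, which has the stated form.
\end{proof}

\begin{prop} \label{Hk}
For every $k \geq 1$ we have $\sup_{t < T} \nm{\Rm}{H_k} < \infty$.
\end{prop}

\begin{proof}
Put $u_j := \nm{\Rm}{H_j}$. By Propositions \ref{sobprop} and \ref{preserved} we have $\nm{\N^j \Rm}{4} \leq 2 u_{j+1}$, and by Lemma \ref{interp} the sequence $u_j$ is logarithmically convex up to constants. We use these two facts to bound the right side of Lemma \ref{evolution}.

A cubic term is bounded by a multiple of $\int \brs{\N^j \Rm} \brs{\N^a \Rm} \brs{\N^b \Rm}$, where $a + b = j + 2$ and $a \geq b$. Put $\N^a \Rm$ in $L^2$ and the other two factors in $L^4$. The indices $a$ and $b+1$ lie in $[1, j+2]$ and sum to $j + 3$, so the term is at most
\begin{align*}
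C_j u_{j+1} u_a u_{b+1} \leq C_j u_1 u_{j+1} u_{j+2}.
\end{align*}
In a quartic term put all four factors in $L^4$. For some $a + b + c = j$, the term is at most
\begin{align*}
C_j u_{j+1} u_{a+1} u_{b+1} u_{c+1} \leq C_j u_1^2 u_{j+1}^2.
\end{align*}
Summing over $0 \leq j \leq k$, we obtain
\begin{align*}
\ddt u_k^2 + 2 u_{k+2}^2 \leq 2 u_1^2 + C_k \left( u_1 u_{k+1} u_{k+2} + u_1^2 u_{k+1}^2 \right).
\end{align*}
Since $u_{k+1}^2 \leq 3 u_k u_{k+2}$, Young's inequality gives
\begin{align*}
\ddt u_k^2 + u_{k+2}^2 \leq C_k \left( 1 + u_1^4 \right) u_k^2.
\end{align*}

The bounds $\sbar \leq 62$ and $\nm{z}{2} \leq 1$ and Proposition \ref{coercive} show that
\begin{align*}
u_1^4 \leq C \left( 1 + \nm{U}{H_1}^4 \right) \leq C \left( 1 + \nm{E}{2}^2 \right).
\end{align*}
Moreover $u_0 \leq C$ by (\ref{energy}). So by Lemma \ref{interp} and Young's inequality, any fixed multiple of $u_k^2$ is at most $u_{k+2}^2$ plus a constant. We arrive at
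\begin{align*}
\ddt u_k^2 \leq \left( C_k \nm{E}{2}^2 - 1 \right) u_k^2 + C_k.
\end{align*}
By (\ref{total}) and Gronwall's inequality, $u_k^2(t) \leq e^{C_k} \left( u_k^2(0) + C_k \right)$ for all $t < T$.
\end{proof}

\section{Proof of Theorem \ref{mainthm}}

\begin{proof}
Let $g(t)$, $0 \leq t < T$, be as in section 4. Constants may now depend on $g_0$, but not on $t$. By Proposition \ref{Hk} and Lemma \ref{embed}, every $\nm{\N^k \Rm}{\infty}$ is bounded, and hence so is $\nm{E}{2}$. Propositions \ref{coercive} and \ref{preserved} then give $\nm{U}{2} \leq C e^{-2t}$. By Lemmas \ref{embed} and \ref{interp},
\begin{align} \label{decay}
\nm{\N^k U}{\infty} \leq C \nm{U}{H_{k+3}} \leq C_k \nm{U}{2}^{1/2} \nm{U}{H_{2k+6}}^{1/2} \leq C_k e^{-t}.
\end{align}
According to (\ref{gradient}), $E$ is a sum of contractions of $\N^2 U$ and $\Rm \otimes U$. So $\nm{\N^k E}{\infty} \leq C_k e^{-t}$ for every $k$.

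The case $k = 0$ shows that the metrics $g(t)$ are uniformly equivalent to $g_0$. Let $D$ be the connection of $g_0$, so that $\N - D = g^{-1} * Dg$. For $k \geq 1$, the difference $D^k E - \N^k E$ is a sum of products of a single $\N^i E$, $i < k$, with factors $g^{-1}, Dg, \dots, D^k g$, in which $D^k g$ occurs at most once. If $Dg, \dots, D^{k-1} g$ are bounded, it follows that
\begin{align*}
\brs{\partial_t D^k g} \leq C_k e^{-t} \left( 1 + \brs{D^k g} \right),
\end{align*}
and so $D^k g$ is bounded too. By induction,
\begin{align} \label{speed}
\nm{\partial_t g}{C^k(g_0)} \leq C_k e^{-t} \qquad \text{for all } k.
\end{align}

Thus $g(t)$ converges in $C^\infty$ to a smooth metric as $t \to T$. If $T$ were finite, short time existence from this metric would extend the solution past $T$. The extension is smooth, since (\ref{flow}) expresses all time derivatives through spatial ones. Hence $T = \infty$, and (\ref{speed}) gives $\nm{g(t) - g_\infty}{C^k(g_0)} \leq C_k e^{-t}$.

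By (\ref{decay}) and Proposition \ref{sobprop}, the limit has $U = 0$ and $\sbar \geq 43$, so it has constant positive curvature. The only such closed four-manifolds are, up to scale, the round $S^4$ and $\mathbb{RP}^4$.
\end{proof}

\section{Appendix: Interpolation and Embedding}

We include proofs of the two inequalities used above, to make clear that their constants are uniform along the flow. The first comes from integration by parts, as in \cite{Hamilton} \S 12, and the second from Moser iteration.

\begin{lemma} \label{interp}
Let $\Phi$ be a tensor on a closed Riemannian four-manifold. Then $\nm{\Phi}{H_j}^2 \leq 3 \nm{\Phi}{H_{j-1}} \nm{\Phi}{H_{j+1}}$ for $j \geq 1$. If $0 \leq i \leq j \leq l$ and $j = (1 - \theta) i + \theta l$ with $\theta \in [0,1]$, then
\begin{align*}
\nm{\Phi}{H_j} \leq C_l \nm{\Phi}{H_i}^{1 - \theta} \nm{\Phi}{H_l}^{\theta}.
\end{align*}
\end{lemma}

\begin{proof}
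Integration by parts and the bound $\brs{\Delta \Psi} \leq 2 \brs{\N^2 \Psi}$ give $\nm{\N^m \Phi}{2}^2 \leq 2 \nm{\N^{m-1} \Phi}{2} \nm{\N^{m+1} \Phi}{2}$. Sum over $1 \leq m \leq j$, apply Cauchy--Schwarz and add $\nm{\Phi}{2}^2$ to get the first claim. For $\Phi \neq 0$ it follows that $j \mapsto j^2 + \log \nm{\Phi}{H_j}$ is convex, which gives the second.
\end{proof}

\begin{lemma} \label{embed}
For a pinched metric, every tensor $\Phi$ satisfies $\nm{\Phi}{\infty} \leq C \nm{\Phi}{H_3}$.
\end{lemma}

\begin{proof}
Let $f = \brs{\Phi}$. Applying Proposition \ref{sobprop} to $f^2$, $\Phi$ and $\N \Phi$ gives
\begin{align*}
\nm{\Phi}{8}^2 \leq 4 \nm{\Phi}{4} \left( \nm{\N \Phi}{4} + \nm{\Phi}{4} \right) \leq C \nm{\Phi}{H_2}^2.
\end{align*}
The same holds for $\N \Phi$, so $\nm{\N f}{8} + \nm{f}{8} \leq C \nm{\Phi}{H_3}$. It therefore suffices to bound $\nm{f}{\infty}$ under the normalization $\nm{\N f}{8} + \nm{f}{8} = \frac{1}{2}$. For $q \geq 3$, Proposition \ref{sobprop} applied to $f^q$ and H\"older's inequality give
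\begin{align*}
\nm{f}{4q}^q \leq 2 q \nm{f^{q-1}}{8/3} \left( \nm{\N f}{8} + \nm{f}{8} \right) \leq q \nm{f}{8q/3}^{q-1}.
\end{align*}
So $N_p := \max \{ 1, \nm{f}{p} \}$ satisfies $N_8 = 1$ and $N_{4q} \leq q^{1/q} N_{8q/3}$. Iterating with $q_i = 3 (3/2)^i$, $i \geq 0$, yields $\nm{f}{\infty} \leq \prod_i q_i^{1/q_i} < \infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Besse} A. L. Besse, \emph{Einstein Manifolds}, Springer, Berlin, 1987.

\bibitem{Bour} V. Bour, \emph{Fourth order curvature flows and geometric applications}, arXiv:1012.0342.

\bibitem{CM} G. Catino and P. Mastrolia, \emph{Bochner type formulas for the Weyl tensor on four dimensional Einstein manifolds}, Int. Math. Res. Not. (2020); arXiv:1612.00627.

\bibitem{ChangChen} S.-Y. A. Chang and E. Chen, \emph{Some aspects of Ricci flow on the $4$-sphere}, arXiv:2109.08208.

\bibitem{CGY} S.-Y. A. Chang, M. J. Gursky and P. C. Yang, \emph{A conformally invariant sphere theorem in four dimensions}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{98} (2003), 105--143.

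\bibitem{CGZ} S.-Y. A. Chang, M. J. Gursky and S. Zhang, \emph{A conformally invariant gap theorem characterizing $\mathbb{CP}^2$ via the Ricci flow}, Math. Z. \textbf{294} (2020), 721--746.

\bibitem{GeWang} Y. Ge and G. Wang, \emph{An almost Schur theorem on $4$-dimensional manifolds}, Proc. Amer. Math. Soc. \textbf{140} (2012), 1041--1044.

\bibitem{Gursky} M. J. Gursky, \emph{Locally conformally flat four- and six-manifolds of positive scalar curvature and positive Euler characteristic}, Indiana Univ. Math. J. \textbf{43} (1994), 747--774.

\bibitem{Hamilton} R. S. Hamilton, \emph{Three-manifolds with positive Ricci curvature}, J. Differential Geom. \textbf{17} (1982), 255--306.

\bibitem{KS} E. Kuwert and R. Sch\"atzle, \emph{Gradient flow for the Willmore functional}, Comm. Anal. Geom. \textbf{10} (2002), 307--339.

\bibitem{Lai} M. Lai, \emph{Normalized Weyl energy and the differential topology of four-manifolds}, arXiv:2611.30761.

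\bibitem{LeeParker} J. M. Lee and T. H. Parker, \emph{The Yamabe problem}, Bull. Amer. Math. Soc. \textbf{17} (1987), 37--91.

\bibitem{Simon} L. Simon, \emph{Asymptotics for a class of non-linear evolution equations, with applications to geometric problems}, Ann. of Math. \textbf{118} (1983), 525--571.

\bibitem{Streets08} J. Streets, \emph{The gradient flow of $\int_M |\mathrm{Rm}|^2$}, J. Geom. Anal. \textbf{18} (2008), 249--271.

\bibitem{Streets10} J. Streets, \emph{The gradient flow of the $L^2$ curvature energy near the round sphere}, arXiv:1003.1707.

\end{thebibliography}

\end{document}
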